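# Optimal discrete fractional Grönwall inequalities on arbitrary meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Li, Liu and Tang proved Mittag-Leffler Grönwall inequalities for completely positive discretizations of the Caputo derivative on nonuniform meshes. We determine the optimal rates in their decay and growth inequalities, for all values of the parameters. The decay inequality needs no step-size restriction, and the growth inequality holds up to the exact solvability threshold. We also remove both the quasi-uniformity assumption and the step-size restriction from the recent inequality of Li, Liu and Zhang for time-dependent forcing. The main tool for this is an extremal principle: for every completely monotone kernel, the uniform mesh is the worst mesh with a given maximal step.

## 1. Setting and known results

Fix $0<\alpha<1$. Put $g(t)=t^{-\alpha}/\Gamma(1-\alpha)$, $\gamma=\Gamma(2-\alpha)$ and $\partial^\alpha u=g*u'$. For $a>0$ let
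$$y_a(t)=E_\alpha(-at^\alpha),\qquad k_a(t)=-y_a'(t)/a=t^{\alpha-1}E_{\alpha,\alpha}(-at^\alpha).$$

Let $0=t_0<t_1<\dots<t_N$ be any mesh whose steps $\tau_j=t_j-t_{j-1}$ are at most $\tau$. No constant below depends on $N$. We study
$$Dv_n=\sum_{j=1}^n c_{n,j}(v_j-v_{j-1}),\qquad n\ge1 .$$
For a kernel $G$ write $\langle G\rangle_{d,h}=h^{-1}\int_d^{d+h}G$. Let $L^G$ be the operator of the above form with weights $\ell^G_{n,j}=\langle G\rangle_{t_n-t_j,\tau_j}$. The L1 scheme is $L=L^g$, with weights $\ell_{n,j}=\ell^g_{n,j}$.

**Throughout, $D$ is completely positive** in the sense of [1]. This means
$$0\le c_{n,1}\le\dots\le c_{n,n},\qquad c_{n,n}>0 .$$
We use the following further hypotheses, with $\nu,\rho>0$ and $M\ge0$. The first two are from [1] and the third is from [2].

- **(LB)** $c_{n,j}\ge\nu\,\ell_{n,j}$.
- **(UB)** $c_{n,j}\le\rho\,\ell_{n,j}$.
- **(P)** $\max\{\nu,1-\varepsilon_{n,j}\}\,\ell_{n,j}\le c_{n,j}\le(1+\varepsilon_{n,j})\,\ell_{n,j}$, where $\varepsilon_{n,j}=M\tau_j/(t_n-t_{j-1})$.

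Let $\lambda>0$. Define the relaxation sequence $s_n$ and the resolvent $R_{n,j}$ by writing the solution of $Dv_n+\lambda v_n=f_n$ as
$$v_n=s_nv_0+\sum_{j=1}^nR_{n,j}f_j .$$

The best previous results known to me are the following.

**Decay** (Feng, Li, Liu and Tang [1, Theorem 4.2]). Under (UB), if $Dv_n\le-\lambda v_n+f$ with constant $f$ and $v_0>f/\lambda$, then
$$v_n\le(v_0-f/\lambda)\,E_\alpha(-\kappa t_n^\alpha)+f/\lambda \tag{1}$$
with $\kappa=(1-\alpha)\lambda/\rho$. This rate degenerates as $\alpha\to1$. If $\lambda\tau^\alpha\le1$, they also obtain $\kappa=\lambda/(\sigma\rho)$, where their proof gives an unspecified absolute constant $\sigma>2$.

**Growth** ([1, Theorem 4.3]). Under (LB), if $\lambda\tau^\alpha<\mu_1\nu$, then a nonnegative sequence with $Dv_n\le\lambda v_n+f$ satisfies
$$v_n+f/\lambda\le(v_0+f/\lambda)\,E_\alpha\big(\lambda t_n^\alpha/(\mu_1\nu)\big).$$
Their proof gives an absolute constant $\mu_1<1/e$. The earlier inequality of Liao, McLean and Zhang [3] allows memory terms and variable forcing. It requires $\tau_j/\tau_{j+1}\le\varrho$ and $\gamma\lambda\tau^\alpha\le\nu/2$, and its growth factor is $2E_\alpha(2\max\{1,\varrho\}\lambda t_n^\alpha/\nu)$.

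**Time-dependent forcing** (Li, Liu and Zhang [2, Theorem 3.1]). Assume (P), quasi-uniformity $\tau_j\ge\tau/K_0$, and $\lambda\tau^\alpha\le1$. Then
$$R_{n,j}\le A(\alpha,\nu,M,K_0)\int_{t_{j-1}}^{t_j}k_\lambda(t_n-s)\,ds. \tag{2}$$

## 2. New results

For $a,h>0$ define $\kappa(a,h)>0$ by
$$E_\alpha\big(-\kappa(a,h)\,h^\alpha\big)=\frac1{1+\gamma ah^\alpha}. \tag{3}$$

**Theorem 1 (optimal decay rate).** Assume (UB), and let $\lambda,\tau>0$ be arbitrary. If $Dv_n\le-\lambda v_n+f$ and $v_0\ge f/\lambda$, then (1) holds with $\kappa=\kappa(\lambda/\rho,\tau)$. For every $(\alpha,\lambda,\rho,\tau)$, this statement is false for any larger $\kappa$. Moreover,
$$(1-\alpha)a<\kappa(a,h)<\gamma\,\Gamma(1+\alpha)\,a,\qquad \kappa(a,h)\ge\Gamma(1+\alpha)\,\frac{\log(1+\gamma ah^\alpha)}{h^\alpha}. \tag{4}$$

In particular, $\kappa$ always exceeds $(1-\alpha)\lambda/\rho$. Since $\Gamma>0.885$ on $[1,2]$, we also have $\kappa>0.56\,\lambda/\rho$ whenever $\lambda\tau^\alpha\le\rho$. As $\alpha\to1$, (3) gives the exact backward Euler rate.

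**Theorem 2 (optimal growth rate).** Assume (LB) and $\gamma\lambda\tau^\alpha<\nu$. There is a unique $p>0$ with
$$(1-e^{-p\tau})\sum_{m\ge0}\big((m+1)^{1-\alpha}-m^{1-\alpha}\big)e^{-mp\tau}=\gamma\lambda\tau^\alpha/\nu. \tag{5}$$
Put $K=2/(1+e^{-p\tau})\in(1,2)$. Suppose that $v_0\ge0$ and
$$Dv_n\le\sum_{k=0}^n\lambda_{n,k}v_k+f_n,\qquad \lambda_{n,k}\ge0,\quad \sum_{k=0}^n\lambda_{n,k}\le\lambda .$$
Let $F$ solve $DF_n=f_n$ with $F_0=0$. Then
$$v_n\le\Big(v_0+\max_{0\le k\le n}F_k\Big)\Big[1+K\big(E_\alpha(p^\alpha t_n^\alpha)-1\big)\Big]. \tag{6}$$
The square bracket is at most $\min\{KE_\alpha(p^\alpha t_n^\alpha),\,E_\alpha(Kp^\alpha t_n^\alpha)\}$. Furthermore:

1. For every admissible $(\alpha,\lambda,\nu,\tau)$, the bracket cannot be replaced by $CE_\alpha(at_n^\alpha)$ with $0<a<p^\alpha$, whatever the constant $C$.
2. If $\gamma\lambda\tau^\alpha\ge\nu$, no bound of any kind holds for the class.
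3. With $q=(\lambda/\nu)^{1/\alpha}$ we have
$$\frac{1-e^{-p\tau}}\tau\le q\le\frac2\tau\tanh\frac{p\tau}2<p. \tag{7}$$

Applying (6) to $v_n+f/\lambda$ gives the growth inequality of [1] with $Kp^\alpha$ in place of $\lambda/(\mu_1\nu)>e\lambda/\nu$. On the whole range allowed in [1] we have $q\tau<1/e$, so (7) gives $Kp^\alpha<1.53\,\lambda/\nu$. As $\tau\to0$, $Kp^\alpha$ tends to the continuous constant $\lambda/\nu$.

The preprint [4] states the factor $E_\alpha(\lambda t_n^\alpha)$ for the L1 scheme. By assertions 1 and 3, whose proofs use that scheme, this cannot hold as stated.

**Theorem 3 (the uniform mesh is extremal).** Let $G\not\equiv0$ be completely monotone and integrable near $0$, and assume $c_{n,j}\le\ell^G_{n,j}$. Let $\hat s_m$ be the relaxation sequence of $L^G$ on the uniform mesh with step $h\ge\tau$. Then $s_n\le\hat s_m$ whenever $t_n\ge mh$.

**Corollary.** Let $\mathcal A$ be a positive definite self-adjoint operator on a Hilbert space, and let $u(t)=E_\alpha(-t^\alpha\mathcal A)u_0$. Let $u_n$ solve $Lu_n+\mathcal Au_n=0$ on an arbitrary mesh. Let $U$ be the L1 approximation of $u(t_n)$ computed with $m$ equal steps, where $1\le m\le t_n/\tau$. Then
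$$\|u_n-u(t_n)\|\le\|U-u(t_n)\|.$$

Thus uniform-mesh error bounds for this problem, such as the nonsmooth-data bounds of [5], transfer to arbitrary meshes.

For time-dependent forcing, group the nodes by age:
$$J_{n,m}=\{1\le j\le n:\ m\tau\le t_n-t_j<(m+1)\tau\},\qquad S_{n,m}=\sum_{j\in J_{n,m}}R_{n,j}.$$

**Theorem 4 (forcing, with no mesh or step restriction).** Assume (P). Let the mesh and $\lambda>0$ be arbitrary.

(a) There is $A=A(\alpha,\nu,M)$ such that $S_{n,m}\le A\int_{m\tau}^{(m+1)\tau}k_\lambda$ for all $m\ge0$. Consequently, $Dv_n+\lambda v_n\le f_n$ implies
$$v_n\le v_0^+E_\alpha(-\kappa t_n^\alpha)+A\sum_{m\ge0}\Big(\max_{j\in J_{n,m}}f_j^+\Big)\int_{m\tau}^{(m+1)\tau}k_\lambda(s)\,ds, \tag{8}$$
where $\kappa=\kappa(\lambda/(1+M),\tau)$ and an empty maximum is $0$.

(b) On quasi-uniform meshes, (2) holds without the restriction $\lambda\tau^\alpha\le1$.

(c) For the L1 scheme, with $\kappa=\kappa(\lambda,\tau)$, the following bounds hold with constants independent of $\alpha$:
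$$S_{n,0}\le\int_0^{2\tau}k_\lambda,\qquad S_{n,m}\le10\,\tau\,k_\kappa(m\tau)\quad(m\ge1).$$

The nodes are grouped because the entrywise bound (2) is false on general meshes. For the L1 scheme with $t_1=\epsilon\to0$ and $t_2=1+\epsilon$,
$$R_{2,1}=\frac{\ell_{2,2}-\ell_{2,1}}{(\lambda+\ell_{2,2})(\lambda+\ell_{1,1})}\asymp\epsilon^\alpha,$$
whereas the integral in (2) is $O(\epsilon)$.

The constants $K$, $A$ and $10$ are not claimed to be optimal.

## 3. Preliminaries

We use these standard facts (see [6]).

- The functions $x\mapsto E_\alpha(-x)$, $y_a$ and $k_a$ are completely monotone, hence log-convex. In particular $E_\alpha(-x)\ge e^{-x/\Gamma(1+\alpha)}$.
- $xE_\alpha(-x)\to1/\Gamma(1-\alpha)$ as $x\to\infty$.
- $\partial^\alpha E_\alpha(at^\alpha)=aE_\alpha(at^\alpha)$ for real $a$.
- For absolutely continuous $u$, one has $u=u(0)y_a+k_a*(\partial^\alpha u+au)$.

The Laplace transforms of $k_a$ and $y_a$ are $1/(z^\alpha+a)$ and $z^{\alpha-1}/(z^\alpha+a)$. Together with $E_\alpha'=E_{\alpha,\alpha}/\alpha$, this gives
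$$(k_a*y_a)(t)=-\partial_ay_a(t)=t\,k_a(t)/\alpha. \tag{9}$$
With constants depending only on $\alpha$ (see [2, Lemma 2.1]),
$$k_a(t)\asymp t^{\alpha-1}(1+at^\alpha)^{-2}. \tag{10}$$

The remaining facts in this section are essentially from [1]. We include the short proofs.

**Comparison principle.** Let $\lambda_{n,k}\ge0$ for $k<n$, and let $\lambda_{n,n}<c_{n,n}$. If $e_k\le0$ for $k\le j$, and $De_n\le\sum_{k\le n}\lambda_{n,k}e_k$ for $n>j$, then $e_n\le0$ for all $n$. This follows by induction from
$$De_n=c_{n,n}e_n-\sum_{k=1}^{n-1}(c_{n,k+1}-c_{n,k})e_k-c_{n,1}e_0 .$$
In particular $s_n\ge0$ and $R_{n,j}\ge0$.

**Restarting.** Taking $v\equiv1$ shows that $s_n=1-\lambda\sum_jR_{n,j}$. More generally,
$$s^{(j)}_n:=1-\lambda\sum_{l=j+1}^nR_{n,l}\qquad(n\ge j)$$
is the relaxation sequence of the scheme restricted to the nodes $t_j,t_{j+1},\dots$. This restriction inherits complete positivity, (LB) and (UB).

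**Concave functions.** Let $u$ be continuous, concave and nondecreasing. Chebyshev's integral inequality, applied on each cell to $g(t_n-\cdot)$ and $u'$, gives
$$Lu(t_n)\ge\partial^\alpha u(t_n). \tag{11}$$
Under (LB), the choice $u=1-y_{\lambda/\nu}$ yields $(D+\lambda)y_{\lambda/\nu}\le0$. By comparison and restarting,
$$s_n^{(j)}\ge y_{\lambda/\nu}(t_n-t_j). \tag{12}$$

## 4. Proof of Theorem 1

**Lemma 1.** The function $Q(x)=\big(1/E_\alpha(-x)-1\big)/x$ increases strictly on $(0,\infty)$, from $1/\Gamma(1+\alpha)$ to $\Gamma(1-\alpha)$.

The resulting two-sided bound on $E_\alpha(-x)$ is due to Simon [7]; see [8] for related monotonicity results. We give a direct proof.

*Proof.* Fix $0<a<1$. Put $y=y_1$ and $u=y/(a+(1-a)y)$. For $s\le t$ we have $y(t)\le y(s)\le1$, so
$$u(s)-u(t)=\frac{a\,(y(s)-y(t))}{(a+(1-a)y(s))(a+(1-a)y(t))}\ge\frac{a\,u(t)}{y(t)}\big(y(s)-y(t)\big).$$
Integration by parts gives
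$$-\partial^\alpha u(t)=g(t)\big(u(0)-u(t)\big)+\int_0^t|g'(t-s)|\big(u(s)-u(t)\big)\,ds,$$
and the same formula holds for $y$. Hence $-\partial^\alpha u\ge(au/y)(-\partial^\alpha y)=au$.

Since $u(0)=1$ and $k_a\ge0$, it follows that $u\le y_a$. Equivalently, $1/y_a-1\le a(1/y-1)$, which says $Q(ax)\le Q(x)$.

The two limits follow from the power series and the asymptotics of $E_\alpha$. They are different and $Q$ is analytic, so the monotonicity is strict. ∎

Equation (3) reads $\kappa\,Q(\kappa h^\alpha)=\gamma a$. Lemma 1 therefore gives the first part of (4). The second part follows from $E_\alpha(-x)\ge e^{-x/\Gamma(1+\alpha)}$.

Now let $\kappa=\kappa(\lambda/\rho,\tau)$ and $w=-y_\kappa'$, so that $g*w=\kappa y_\kappa$. For $0<h\le\tau$ and $a,b\ge0$ put
$$T_h(a,b)=\frac{\int_0^hg(b+h-s)\,w(a+s)\,ds}{\int_0^hg(b+s)\,ds\ \int_0^hw(a+s)\,ds}.$$

The function $s\mapsto w(a+s)/w(s)$ is nondecreasing, because $w$ is log-convex. The function $s\mapsto g(b+h-s)$ is also nondecreasing. Chebyshev's inequality for the measure $w(s)\,ds$ on $(0,h)$ therefore gives $T_h(a,b)\ge T_h(0,b)$.

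Substitute $s\mapsto h-s$ and exchange the roles of $g$ and $w$, which are both decreasing and log-convex. The same argument gives $T_h(0,b)\ge T_h(0,0)$. By Lemma 1,
$$h\,T_h(a,b)\ge h\,T_h(0,0)=\frac{\gamma\kappa h^\alpha y_\kappa(h)}{1-y_\kappa(h)}=\frac{\gamma}{Q(\kappa h^\alpha)}\ge\frac\gamma{Q(\kappa\tau^\alpha)}=\frac{\rho\kappa}\lambda .$$

Take $h=\tau_j$, $a=t_{j-1}$ and $b=t_n-t_j$. With (UB) we obtain
$$c_{n,j}\int_{t_{j-1}}^{t_j}w\le\frac\lambda\kappa\int_{t_{j-1}}^{t_j}g(t_n-s)\,w(s)\,ds .$$
Summing over $j$ gives $-Dy_\kappa(t_n)\le\lambda y_\kappa(t_n)$. Comparing $v_n-f/\lambda$ with $(v_0-f/\lambda)y_\kappa(t_n)$ proves (1).

For optimality, take $D=\rho L$ and $\tau_1=\tau$. Then $s_1=(1+\gamma\lambda\tau^\alpha/\rho)^{-1}=y_\kappa(t_1)$, so $\kappa$ cannot be increased. ∎

## 5. An exponential inequality and the proof of Theorem 2

For $r,h>0$ and real $p\notin\{0,-r\}$, define
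$$\psi_h(r,p)=\frac{(1-e^{-rh})(1-e^{-ph})}{rh\,(1-e^{-(r+p)h})},\qquad\text{so that}\qquad \frac1{\psi_h(r,p)}=\frac{rh}2\Big(\coth\frac{rh}2+\coth\frac{ph}2\Big). \tag{13}$$

**Lemma 2.** Let $G(t)=e^{-rt}$. If all steps are at most $h$, then
$$L^G[e^{p\,\cdot}](t_n)\ge\psi_h(r,p)\,\big(e^{pt_n}-e^{-rt_n}\big).$$
Equality holds if all steps equal $h$.

*Proof.* Put $\Psi(h)=(r+p)\psi_h(r,p)$. Direct calculation gives
$$\ell^G_{n,j}\big(e^{pt_j}-e^{pt_{j-1}}\big)=\Psi(\tau_j)\int_{t_{j-1}}^{t_j}e^{-r(t_n-s)}e^{ps}\,ds .$$
The integrals are positive and sum to $(e^{pt_n}-e^{-rt_n})/(r+p)$. It therefore suffices to show that $\Psi$ is nonincreasing.

For $p>0$ this follows from (13), since $x\coth x$ is increasing on $(0,\infty)$.

For $p<0$, put $\chi(x)=\sinh(x)/x$. Then
$$\Psi(h)=p\,\frac{\chi(rh/2)\,\chi(|p|h/2)}{\chi(|r+p|h/2)}.$$
The function $x\chi'(x)/\chi(x)=x\coth x-1$ is nonnegative and increasing, and $|r+p|\le\max\{r,|p|\}$. So the fraction has nonnegative logarithmic derivative in $h$. As $p<0$, $\Psi$ is nonincreasing. ∎

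### Proof of Theorem 2

Write $\lambda_*=\lambda/\nu=q^\alpha$ and $\mu(dr)=\pi^{-1}\sin(\pi\alpha)\,r^{\alpha-1}dr$ on $(0,\infty)$. Then
$$g(t)=\int e^{-rt}\mu(dr),\qquad \int\frac a{a+r}\,\mu(dr)=a^\alpha\quad(a>0).$$

*Step 1: the root.* Summing a geometric series shows that (5) is equivalent to
$$\int\psi_\tau(r,p)\,\mu(dr)=\lambda_*. \tag{14}$$
As $p$ runs over $(0,\infty)$, $\psi_\tau(r,p)$ increases strictly from $0$ to $(1-e^{-r\tau})/(r\tau)$. So the integral increases continuously and strictly from $0$ to $\langle g\rangle_{0,\tau}=\tau^{-\alpha}/\gamma$. Hence $p$ exists and is unique.

Put $q_1=(1-e^{-p\tau})/\tau$ and $q_2=(2/\tau)\tanh(p\tau/2)=Kq_1$. From (13) and $1\le x\coth x\le1+x$ we get
$$\frac{q_1}{q_1+r}\le\psi_\tau(r,p)\le\frac{q_2}{q_2+r}.$$
Integrating against $\mu$ gives $q_1\le q\le q_2$, which proves (7). It also follows that
$$K\psi_\tau(r,p)\ge\frac{q_2}{q_1+r}\ge\frac q{q+r}. \tag{15}$$

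*Step 2: a supersolution.* The classical integral representation of $E_\alpha$ on the positive axis [6] can be written as
$$E_\alpha(x^\alpha)=1+\frac{e^x-1}\alpha+u(x),\qquad u(x)=\int\frac{1-e^{-rx}}{r^{2\alpha}-2r^\alpha\cos\pi\alpha+1}\,\mu(dr).$$
Here $u$ is bounded, increasing and concave, and $u(0)=0$. Define
$$W(t)=1+\frac K\alpha(e^{pt}-1)+u(qt),\qquad H(t)=\int\frac q{q+r}(1-e^{-rt})\,\mu(dr).$$

We have
$$\partial^\alpha e^{qt}=\int\frac q{q+r}(e^{qt}-e^{-rt})\,\mu(dr)=\lambda_*(e^{qt}-1)+H(t).$$
Combine this with $\partial^\alpha E_\alpha((qt)^\alpha)=\lambda_*E_\alpha((qt)^\alpha)$ and (11). The result is
$$L[u(q\,\cdot)](t_n)\ge\partial^\alpha[u(q\,\cdot)](t_n)=\lambda_*\big(1+u(qt_n)\big)-H(t_n)/\alpha .$$
Next integrate Lemma 2 against $\mu$, and use (14) and (15):
$$L[e^{p\,\cdot}](t_n)\ge\lambda_*(e^{pt_n}-1)+H(t_n)/K .$$
In $LW$ the terms containing $H$ cancel, so $LW(t_n)\ge\lambda_*W(t_n)$. Since $W$ is increasing, (LB) gives
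$$DW(t_n)\ge\lambda W(t_n)\ge\sum_{k\le n}\lambda_{n,k}W(t_k).$$

*Step 3: comparison.* Fix $n$. Put $F^*=\max_{0\le k\le n}F_k\ge0$ and $e_k=v_k-F_k+F^*$. For $k\le n$ we have $e_k\ge v_k$, and hence $De_k\le\sum_i\lambda_{k,i}e_i$. Also $c_{k,k}\ge\nu\tau^{-\alpha}/\gamma>\lambda$. The comparison principle yields
$$v_n\le e_n\le(v_0+F^*)W(t_n).$$
Since $u(qt)\le Ku(pt)$, this proves (6). The two bounds on the bracket follow from $K\ge1$ and the power series of $E_\alpha$.

*Step 4: optimality.* Take $D=\nu L$ on the uniform mesh with step $\tau$. The equality case of Lemma 2 and (14) give $D[e^{p\,\cdot}](t_n)\le\lambda e^{pt_n}$. So the solution of $Dv_n=\lambda v_n$, $v_0=1$, satisfies $v_n\ge e^{pt_n}$ for all $n$. Since $E_\alpha(at^\alpha)=O(\exp(a^{1/\alpha}t))$, assertion 1 follows.

If $\gamma\lambda\tau^\alpha\ge\nu$, the same scheme has $c_{1,1}\le\lambda$. With $v_0=1$, every $v_1\ge0$ then satisfies $Dv_1\le\lambda v_1$. This is assertion 2. ∎

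## 6. The extremal principle

Let $G$ and $h$ be as in Theorem 3, and put $\hat c_m=\langle G\rangle_{mh,h}$. On the uniform mesh with step $h$, the resolvent of $L^G$ has entries $\omega_{n-j}$, where
$$\Omega(\zeta):=\sum_{m\ge0}\omega_m\zeta^m=\frac1{\lambda+(1-\zeta)C(\zeta)},\qquad C(\zeta)=\sum_{m\ge0}\hat c_m\zeta^m. \tag{16}$$
The relaxation sequence is $\hat s_m=1-\lambda\sum_{l<m}\omega_l$.

That such uniform-mesh sequences are moment sequences is in the spirit of Li and Wang [9]. We show that their natural interpolants are supersolutions on every mesh with smaller steps.

**Lemma 3.** On any mesh with steps at most $h$, there are nonincreasing, nonnegative sequences $\sigma_n$ and $Z_n$, with $\sigma_0=Z_0=1$, such that
$$(L^G+\lambda)\sigma_n\ge0,\qquad (L^G+\lambda)Z_n\ge-\langle G\rangle_{t_n+h,h}\qquad(n\ge1),$$
and
$$\sigma_n\le\hat s_m,\qquad Z_n\le2\omega_m/\omega_0\qquad\text{whenever }t_n\ge mh .$$

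*Proof.* By Bernstein's theorem, $G$ is the Laplace transform of a positive measure. Truncating this measure and rounding its variable upward gives finite positive sums of decaying exponentials. They are bounded by $G$ and converge to $G$ pointwise, hence in $L^1(0,T)$ for every $T$.

The lemma asserts finitely many non-strict inequalities for vectors in $[0,1]^{N+1}$. Their coefficients depend continuously on finitely many averages of $G$. By compactness we may therefore assume that
$$G(t)=\sum_{i=1}^Ib_ie^{-r_it},\qquad b_i>0,\quad r_1>\dots>r_I>0 .$$

Put $x_i=e^{-r_ih}$ and $a_i=b_i(1-x_i)/(r_ih)$, so that $\langle G\rangle_{t,h}=\sum_ia_ix_i^{t/h}$. Define
$$\Delta(z)=\lambda+\sum_ia_i\frac{z-1}{z-x_i},$$
so that $\Omega(1/z)=1/\Delta(z)$. For $z\in(0,1)\setminus\{x_1,\dots,x_I\}$, Lemma 2 with $e^{ph}=z$ gives
$$(L^G+\lambda)[z^{\,\cdot/h}](t_n)\ge\Delta(z)\,z^{t_n/h}-\sum_ia_ix_i^{t_n/h}\,\frac{z-1}{z-x_i}. \tag{17}$$
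Letting $z\downarrow0$ shows that (17) also holds for $z=0$, with $0^0=1$.

Away from the poles, $\Delta'>0$. Also $\Delta(x_i\pm)=\mp\infty$, $\Delta(0)>0$ and $\Delta(1)=\lambda>0$. Hence the zeros $z_1,\dots,z_I$ of $\Delta$ are simple and satisfy $x_1<z_1<x_2<\dots<x_I<z_I<1$. With $z_0=0$, partial fractions give
$$\frac1{z\Delta(z)}=\sum_{k=0}^I\frac{w_k}{z-z_k},\qquad w_k>0 .$$
Expanding at infinity, and evaluating at $z=x_i$ and $z=1$, we find
$$\sum_kw_kz_k^m=\omega_m,\qquad \sum_k\frac{w_k}{z_k-x_i}=0,\qquad \sum_k\frac{w_k}{1-z_k}=\frac1\lambda. \tag{18}$$

For a function $P\ge0$ on $[0,1)$, put $X_P(t)=\sum_kw_kP(z_k)z_k^{t/h}$. This is nonnegative and nonincreasing in $t$. For $n\ge1$ we have $\Delta(z_k)z_k^{t_n/h}=0$ for every $k$, including $k=0$. So (17) gives
$$(L^G+\lambda)X_P(t_n)\ge-\sum_ia_ix_i^{t_n/h}\,\eta_i,\qquad \eta_i=\sum_kw_k\frac{P(z_k)(z_k-1)}{z_k-x_i}. \tag{19}$$

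First take $P(z)=\lambda/(1-z)$. By (18), $\eta_i=0$ and $X_P(mh)=1-\lambda\sum_{l<m}\omega_l=\hat s_m$. Thus $\sigma_n=X_P(t_n)$ has the required properties.

Next take $P(z)=(z+1-\theta)/\omega_0$, where $\theta=\omega_1/\omega_0\in[0,1]$. Then $X_P(0)=1$ and $X_P(mh)\le2\omega_m/\omega_0$. By the middle identity in (18), we may subtract $P(x_i)(x_i-1)$ from each numerator in $\eta_i$. This gives
$$\eta_i=\omega_0^{-1}\sum_kw_k(z_k+x_i-\theta)=x_i .$$
The right side of (19) is therefore $-\langle G\rangle_{t_n+h,h}$. Thus $Z_n=X_P(t_n)$ has the required properties. ∎

**Proof of Theorem 3.** Since $\sigma$ is nonincreasing and $c_{n,j}\le\ell^G_{n,j}$, we have $(D+\lambda)\sigma_n\ge(L^G+\lambda)\sigma_n\ge0$. By comparison, $s_n\le\sigma_n\le\hat s_m$. ∎

**Proof of the Corollary.** Take $G=g$ and $h=t_n/m\ge\tau$. By (12) and Theorem 3,
$$0\le s_n-y_\lambda(t_n)\le\hat s_m-y_\lambda(t_n)\qquad\text{for every }\lambda>0 .$$
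Now apply the spectral theorem. ∎

## 7. Proof of Theorem 4

We first estimate the resolvent on the uniform mesh, and then transfer the estimate using Lemma 3. We keep the notation of Section 6.

**Lemma 4.** Suppose that $g\le G\le\rho g$ and that
$$m(\hat c_{m-1}-\hat c_m)\le\beta\,\hat c_{m-1}\qquad(m\ge1). \tag{20}$$
Then, with $\kappa=\kappa(\lambda/\rho,h)$,
$$\omega_m\le\frac\beta\alpha\,h\,k_\kappa(mh)\qquad(m\ge1).$$

*Proof.* By (12) and Theorem 1,
$$y_\lambda(mh)\le\hat s_m\le y_\kappa(mh). \tag{21}$$
In particular $\hat s_m\to0$. So there are independent random variables $X,X'$ with $\mathbb P(X=m)=\mathbb P(X'=m)=\lambda\omega_m$, and then $\mathbb P(X\ge m)=\hat s_m$.

From (16),
$$\sum_{m\ge1}\hat s_m\zeta^m=\zeta C\Omega,\qquad \zeta\Omega'=\Omega^2\sum_{m\ge1}m(\hat c_{m-1}-\hat c_m)\zeta^m .$$
By (20), each coefficient of $\zeta\Omega'$ is at most the corresponding coefficient of $\beta\,\Omega\cdot\zeta C\Omega$. Therefore
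$$\lambda m\omega_m\le\beta\sum_{l<m}\lambda\omega_l\,\hat s_{m-l}=\beta\big(\mathbb P(X+X'\ge m)-\hat s_m\big). \tag{22}$$

Let $Y,Y'$ be independent with $\mathbb P(Y>t)=\mathbb P(Y'>t)=y_\kappa(t)$. Their density is $\kappa k_\kappa$. By the upper bound in (21), $hX$ is stochastically dominated by $Y$. With $t=mh$, (9) gives
$$\mathbb P(X+X'\ge m)\le\mathbb P(Y+Y'\ge t)=y_\kappa(t)+\kappa\,t\,k_\kappa(t)/\alpha .$$
By the lower bound in (21), the convexity of $a\mapsto y_a(t)$, and (9),
$$\hat s_m\ge y_\lambda(t)\ge y_\kappa(t)-(\lambda-\kappa)\,t\,k_\kappa(t)/\alpha .$$
Substituting both estimates in (22) gives $\lambda m\omega_m\le\beta\lambda\,t\,k_\kappa(t)/\alpha$. ∎

**Lemma 5.** In addition to the hypotheses of Lemma 4, assume (LB), $h\ge\tau$, and
$$\langle G\rangle_{t_n-t_j,h}\le c_{n,j}\le\ell^G_{n,j}\qquad(1\le j\le n\le N). \tag{23}$$
Let $S^h_{n,m}$ be the sum of $R_{n,l}$ over all $l$ with $mh\le t_n-t_l<(m+1)h$. Then
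$$S^h_{n,0}\le\frac{1-y_{\lambda/\nu}(2h)}\lambda,\qquad S^h_{n,m}\le2\Big(1+2.56\,\frac\rho\nu\Big)\frac\beta\alpha\,h\,k_\kappa(mh)\quad(m\ge1).$$

*Proof.* We may assume that the index set is nonempty, say $J=\{i,\dots,j\}$. Then $t_j-t_i<h$ and $t_j-t_{i-1}<2h$.

Let $x$ solve $(D+\lambda)x=\mathbf 1_J$ with $x_0=0$. Then $x_n=S^h_{n,m}$, and $x_k=0$ for $k<i$. For $k\in J$, (12) gives
$$x_k=\frac{1-s_k^{(i-1)}}\lambda\le\bar x:=\frac{1-y_{\lambda/\nu}(2h)}\lambda\le\min\Big\{\frac1\lambda,\ \frac{(2h)^\alpha}{\nu\,\Gamma(1+\alpha)}\Big\}. \tag{24}$$
This settles the case $m=0$, in which $n\in J$.

Let $m\ge1$. Apply Lemma 3 to the shifted mesh $(t_k-t_j)_{k\ge j}$, and define
$$B_k=0\quad(k<i),\qquad B_k=1\quad(i\le k\le j),\qquad B_k=Z_{k-j}\quad(k>j).$$
For $k>j$, the upper bound in (23) and the monotonicity of $Z$ give
$$(D+\lambda)B_k\ge c_{k,i}-\langle G\rangle_{t_k-t_j+h,h}.$$
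The right side is nonnegative by the lower bound in (23), because $t_k-t_i\le t_k-t_j+h$ and $G$ is nonincreasing.

We have $x_k\le\bar xB_k$ for $k\le j$, and $(D+\lambda)x_k=0$ for $k>j$. By comparison,
$$x_n\le\bar xB_n\le2\bar x\,\omega_m/\omega_0 .$$
Finally, $1/\omega_0=\lambda+\hat c_0\le\lambda+\rho h^{-\alpha}/\gamma$. So (24) gives
$$\frac{\bar x}{\omega_0}\le1+\frac{2^\alpha\rho}{\nu\gamma\,\Gamma(1+\alpha)}\le1+2.56\,\frac\rho\nu .$$
Lemma 4 completes the proof. ∎

### Proof of part (c)

Take $G=g$, $h=\tau$ and $\nu=\rho=1$. Condition (23) holds because $g$ is decreasing.

Condition (20) holds with $\beta=2\alpha\log2$. For $m=1$,
$$1-\hat c_1/\hat c_0=2(1-2^{-\alpha})\le2\alpha\log2 .$$
For $m\ge2$ we have $\hat c_m/\hat c_{m-1}\ge(\frac{m-1}m)^\alpha$, so
$$m(1-\hat c_m/\hat c_{m-1})\le\alpha m\log\frac m{m-1}\le2\alpha\log2 .$$
Lemma 5 now gives (c), since $2\cdot3.56\cdot2\log2<10$. ∎

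### Proof of part (a)

*Step 1: the kernel.* Take
$$G(t)=g(t)\Big(1+\frac{2M\tau}{t+\tau}\Big),\qquad\rho=1+2M .$$
This is a product of completely monotone functions, and $g\le G\le\rho g$. The function $t^2G(t)$ is nondecreasing. Hence $\hat c_m\ge(\frac{m-1}m)^2\hat c_{m-1}$, and (20) holds with $\beta=2$ for every $h$.

Let $d=t_n-t_j$. For $s\in[d,d+\tau_j]$,
$$\varepsilon_{n,j}\le\frac{M\tau}{d+\tau}\le\frac{2M\tau}{s+\tau}.$$
So (P) gives the upper bound in (23).

*Step 2: the step $h$.* We show that the lower bound in (23) holds with $h=\Lambda\tau$, for an integer $\Lambda=\Lambda(\alpha,\nu,M)$. By scaling we may take $\tau=1$. Since $\ell_{n,j}\ge g(d+1)$, it suffices to have
$$\langle G\rangle_{d,\Lambda}\le\max\Big\{\nu,\,1-\frac M{d+1}\Big\}\,g(d+1)\qquad\text{for all }d\ge0. \tag{25}$$
The left side is nonincreasing in $\Lambda$. Fix $\Lambda_0$ with $\alpha(\Lambda_0/2-1)>3M$. As $d\to\infty$,
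$$\frac{\langle G\rangle_{d,\Lambda_0}}{g(d+1)}=1+\frac{2M-\alpha(\Lambda_0/2-1)}d+O(d^{-2}).$$
So there is $d_0=d_0(\alpha,M)$ such that (25) holds for all $d\ge d_0$ and $\Lambda\ge\Lambda_0$. For $d\le d_0$, the left side of (25) is at most $\rho\Lambda^{-\alpha}/\gamma$. This is at most $\nu g(d_0+1)$ for large $\Lambda$, which proves (25).

*Step 3: the estimate.* Lemma 5 now applies. From here on, implied constants depend only on $\alpha,\nu,M$. Put $\kappa'=\kappa(\lambda/\rho,h)$ and $b(t)=t^{\alpha-1}(1+\lambda t^\alpha)^{-2}$. By (4), $\kappa'\asymp\lambda$. By (10), $k_{\kappa'}\asymp k_\lambda\asymp b$. Also, $b(t)$ changes by a bounded factor when $t$ does.

If $m\ge\Lambda$, put $m'=\lfloor m/\Lambda\rfloor\ge1$. Then
$$S_{n,m}\le S^h_{n,m'}\lesssim\tau\,b(m\tau)\asymp\int_{m\tau}^{(m+1)\tau}k_\lambda .$$

If $m<\Lambda$, then (24) gives
$$S_{n,m}\le S^h_{n,0}\lesssim\min\{\lambda^{-1},\tau^\alpha\}\asymp\int_0^\tau k_\lambda. \tag{26}$$
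This settles $m=0$.

For $1\le m<\Lambda$ we also need a tail bound. Theorem 1 applies to the scheme restarted at $t_j$, with step bound $h$. By Lemma 1, $E_\alpha(-x)\le1/x$. Hence, for $j<n$,
$$\sum_{l\le j}R_{n,l}=\frac{s_n^{(j)}-s_n}\lambda\le\frac{y_{\kappa'}(t_n-t_j)}\lambda\lesssim\frac1{\lambda^2(t_n-t_j)^\alpha}. \tag{27}$$
Combining (26) and (27) gives, for $1\le m<\Lambda$,
$$S_{n,m}\lesssim\min\{\tau^\alpha,\lambda^{-2}\tau^{-\alpha}\}\asymp\tau\,b(\tau)\asymp\int_{m\tau}^{(m+1)\tau}k_\lambda .$$

This proves the bound on $S_{n,m}$ for all $m$. Finally, $Dv_n+\lambda v_n\le f_n$ implies $v_n\le s_nv_0^++\sum_jR_{n,j}f_j^+$. Since (P) implies (UB) with constant $1+M$, Theorem 1 bounds $s_n$, and (8) follows. ∎

### Proof of part (b)

Implied constants may now also depend on $K_0$. For $j=n$, (26) and the monotonicity of $k_\lambda$ give
$$R_{n,n}\lesssim\int_0^\tau k_\lambda\le K_0\int_0^{\tau_n}k_\lambda .$$
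For $j<n$, put $d=t_n-t_j\ge\tau/K_0$. The integral in (2) is then comparable to $\tau\,b(d)$. If $d\ge\tau$, part (a) gives $R_{n,j}\lesssim\tau\,b(d)$. If $d<\tau$, then (26) and (27) give
$$R_{n,j}\lesssim\min\{\tau^\alpha,\lambda^{-2}\tau^{-\alpha}\}\asymp\tau\,b(d).$$
This proves (2) for all $\lambda>0$. ∎
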